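# Minimal Krasner algebras that are not Galois closed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Galois connection sInv–Aut between finitary relations and permutations. On every uncountable set $A$ we construct a countable Krasner algebra $R$ which is closed under intersections and invariant operations and is not Galois closed, although every proper Krasner subalgebra of $R$ is Galois closed. The group $\operatorname{Aut}R$ can be any closed permutation group of degree at most $|A|$, and each group occurs for $2^{|A|}$ non-conjugate algebras.

Our structures are models of the theory of the Rado simplicial complex, whose reducts we determine. If $|A|^{<|A|}=|A|$, we obtain a rigid structure all of whose proper first order reducts are saturated.

## 1. Introduction

Suppose that a set $R$ of relations on $A$ is not Galois closed, that is, $R\ne\operatorname{sInv}\operatorname{Aut}R$. How much of $R$ must one inspect in order to notice this?

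A Galois closed set is a *Krasner algebra*: it is closed under first order definitions. It is also closed under arbitrary intersections, and under every finitary operation on relations that commutes with all permutations of $A$ (every *invariant* operation). For finite $A$ the first condition is sufficient, by the work of Krasner. For countable $A$ the first two together are sufficient. We refer to [1] for these results and their history.

Börner asked whether the three conditions suffice in general. Börner, Goldstern and Shelah [1, Theorem 3.11] showed that they do not. They built a rigid structure $(\omega_1;\varrho_1,\varrho_2,\dots)$ with an $\omega$-categorical theory, in which each reduct $(\omega_1;\varrho_1,\dots,\varrho_m)$ is homogeneous. Its definable relations satisfy all three conditions without being Galois closed. They remark, without proof, that a similar construction works in cardinalities of uncountable cofinality. We know of no later strengthening.

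Their theorem makes one increasing sequence of subalgebras Galois closed. We show that *all* proper subalgebras can be made Galois closed at once. Our main result, Theorem 4.8, is a theorem of ZFC and says the following.

> Let $A$ be any uncountable set and $G$ any closed permutation group on a set of size at most $|A|$. There are $2^{|A|}$ pairwise non-conjugate countable Krasner algebras $R$ on $A$ such that $R$ is closed under intersections and invariant operations, $R$ is not Galois closed, every proper Krasner subalgebra of $R$ is Galois closed, and $\operatorname{Aut}R\cong G$.

For $A=\omega_1$ and trivial $G$, our structures have all the properties of the one in [1]. A different first order theory is needed, because no model of the theory used there gives a minimal example (Remark 5.3).

We use the theory of the Rado simplicial complex [2, 4]. In Section 3 we prove that each of its nontrivial proper reducts lies between two consecutive skeleta and is described by switchings. The closest earlier result is Thomas's classification of the reducts of the random $k$-uniform hypergraphs [8], where these switchings already appear. Our proof is independent of his and rests on a counting argument.

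Section 4 contains the construction. From [1] we take two ideas: a well-order can be hidden in relations of unbounded arity, and orbits can be labelled by ordinals. The equivariant addition of new points follows the pattern of Katětov functors [7]. For other rigid uncountable structures with extension properties, see [6]. In Section 5 we make the proper reducts saturated and explain why the theorem is sharp.

## 2. Preliminaries

### Krasner algebras

For a set $Q$ of finitary relations on $A$, let $\operatorname{Aut}Q$ be the group of permutations $g$ with $g[\sigma]=\sigma$ for all $\sigma\in Q$. For a set $G$ of permutations, let $\operatorname{sInv}G$ be the set of relations $\sigma$ with $g[\sigma]=\sigma$ for all $g\in G$.

First order definitions may use equality, but no parameters. A *subalgebra* of a Krasner algebra is a subset that is itself a Krasner algebra. Thus the subalgebras of the algebra of definable relations of a structure are its first order reducts, up to interdefinability. Two algebras on $A$ are *conjugate* if a permutation of $A$ maps one onto the other. Permutation groups carry the topology of pointwise convergence.

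We write $\bar a\sim_Q\bar b$ if no relation of $Q$ separates the tuples $\bar a$ and $\bar b$.

**Lemma 2.1.** *Let $Q$ be a Krasner algebra on $A$ with finitely many relations of each arity.*

1. *$Q$ is closed under arbitrary intersections, and its relations are exactly the unions of $\sim_Q$-classes.*
2. *$Q$ is Galois closed if and only if, whenever $\bar a\sim_Q\bar b$, some $g\in\operatorname{Aut}Q$ maps $\bar a$ to $\bar b$.*
3. *If $A$ is countable, then $Q$ is Galois closed.*
4. *If $Q$ is Galois closed, then it is closed under all invariant operations.*

Part (1) is clear. For the rest see [1, Lemma 2.5, Theorem 2.10, Lemma 2.13].

### Complexes and switchings

A *complex* on a set $W$ is a family $K$ of finite subsets of $W$, called *faces*, which is closed under subsets and contains $\emptyset$ and all singletons. We regard it as a structure $(W;\varrho_1,\varrho_2,\dots)$, where $\varrho_n$ consists of the injective $n$-tuples that enumerate a face.

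We write $K|U$ for the complex induced on $U\subseteq W$. The *link* of a vertex $x\notin U$ in $U$ is $\{Y\subseteq U: Y\cup\{x\}\in K\}$. The *skeleton* $K^{[m]}$ consists of the faces with at most $m$ elements, and we identify it with the reduct $(W;\varrho_1,\dots,\varrho_m)$. If $K=K^{[m]}$, we call $K$ an *$m$-complex*.

For $m\ge2$, let $P_m(K)$ be the family of $m$-element sets all of whose proper subsets are faces. It depends only on $K^{[m-1]}$. We write $+$ for symmetric difference. If $K$ is an $m$-complex, then the $m$-complexes with the same skeleton $K^{[m-1]}$ are exactly the $K+v$ with $v\subseteq P_m(K)$. We abbreviate $K+\{T\}$ to $K+T$.

**Definition 2.2.** Let $m\geq 2$, and let $\mathcal C$ be a finite family of sets of vertices, each of size less than $m$. The *switching* of $K$ at $\mathcal C$ is the $m$-complex
$$K*_m\mathcal C:=K^{[m]}+\{Y\in P_m(K): Y\text{ contains an odd number of members of }\mathcal C\}.$$
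An *$(m,\mathcal C)$-map* of $K$ is a partial injection $p$ of the vertex set with $\bigcup\mathcal C\subseteq\operatorname{dom}p$, which is an isomorphism from $(K*_m\mathcal C)|\operatorname{dom}p$ onto $K^{[m]}|\operatorname{im}p$.

Switching commutes with isomorphisms, and switching twice at $\mathcal C$ returns $K^{[m]}$. Hence the inverse of an $(m,\mathcal C)$-map $p$ is an $(m,p[\mathcal C])$-map. Moreover,
$$(K*_m\mathcal C)|U=(K|U)*_m\{C\in\mathcal C:C\subseteq U\}.\tag{2.1}$$
So whether $p$ is an $(m,\mathcal C)$-map depends only on the complexes induced on its domain and image.

### The Rado complex

A complex $K$ is *ample* if, for every finite set $U$ of vertices and every complex $L\subseteq K$ on a subset of $U$, some vertex outside $U$ has link $L$ in $U$. The theory of ample complexes is complete and $\omega$-categorical, and it eliminates quantifiers [2]. Its countable model $\Delta$ is the *Rado complex*.

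By ampleness, every one-point extension of a finite part of $\Delta^{[m]}$ to an $m$-complex is realized in $\Delta^{[m]}$. So $\Delta^{[m]}$ contains all finite $m$-complexes. By back and forth it is *homogeneous*: isomorphisms between finite substructures extend to automorphisms. In particular its theory also eliminates quantifiers.

For an ample complex $K$, let $R(K)$ be the Krasner algebra generated by all $\varrho_n$, and let $R_m(K)$ be the one generated by $\varrho_1,\dots,\varrho_m$. We omit $K$ when it is clear. The algebra $R$ has finitely many relations of each arity and is the union of the strictly increasing chain $R_1\subset R_2\subset\cdots$. Its least subalgebra $R_1$ consists of the relations definable from equality.

## 3. A classification of the subalgebras

We aim at the following description.

**Theorem 3.1.** *Let $K$ be ample, and let $Q$ be a subalgebra of $R(K)$ other than $R_1(K)$ and $R(K)$. Then there are $m\ge2$ and $J\subseteq\{0,\dots,m-1\}$ such that $R_{m-1}\subseteq Q\subseteq R_m$ and, for injective tuples $\bar a,\bar b$ of equal length,*
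$$\bar a\sim_Q\bar b\iff \bar a\mapsto\bar b\text{ is an $(m,\mathcal C)$-map for some $\mathcal C$ whose members have sizes in $J$.}$$

The theory is complete and eliminates quantifiers. So we may identify the relations defined by the same formula in $K$ and in $\Delta$, and it suffices to treat $\Delta$.

Until the end of Lemma 3.5, fix $m\ge2$ and a subalgebra $Q\subseteq R_m(\Delta)$ with $Q\not\subseteq R_{m-1}(\Delta)$. Put $H=\operatorname{Aut}Q$. By Lemma 2.1, the $\sim_Q$-classes are the $H$-orbits. In these lemmas *complex* means *finite $m$-complex*, and $P$ means $P_m$.

Let $K,L$ be complexes on the same set, and choose embeddings $e,e'$ of them into $\Delta^{[m]}$. Write $K\approx L$ if $e'=he$ for some $h\in H$. The choice of embeddings does not matter, because $H\supseteq\operatorname{Aut}\Delta^{[m]}$. So $\approx$ is an equivalence relation, invariant under renaming vertices. It has two further properties.

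* **(E1)** If $K\approx L$, then $K|U\approx L|U$.
* **(E2)** If $K|U\approx L$, then there is $K'\approx K$ with $K'|U=L$.

For (E2), embed $K$ by $e$ and $L$ by $e'$, choose $h\in H$ with $he|U=e'$, and pull $\Delta^{[m]}$ back along $he$.

Call $K$ *sensitive at* $T\in P(K)$ if $K\not\approx K+T$. Some complex $K_0$ is sensitive at some $T_0$. Otherwise any two complexes with the same faces of size less than $m$ would be equivalent, and $Q$ would be contained in $R_{m-1}$.

If $K$ is a complex on $W$ and $\pi:\tilde W\to W$ is onto, let $\pi^*K$ consist of the sets on which $\pi$ is injective and whose image is a face of $K$.

The next lemma is the main step. Counting types over a grid is familiar from the study of higher order independence properties; compare [3].

**Lemma 3.2.** *Let $K\approx K_1\approx\dots\approx K_r$ be complexes on $W$, and let $T\in P(K_i)$ for all $i$. Suppose that $K,\,K_1+T,\dots,K_r+T$ are pairwise inequivalent. Then $r\le1$. If $r=1$, then every $(m-1)$-element subset of $T$ is a face of $K$.*

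*Proof.* Write $T=S\cup\{b\}$ with $|S|=m-1$, and let $N$ be a positive integer. Put
$$\tilde W=(S\times N)\cup(W\setminus S),\qquad U=\tilde W\setminus\{b\},\qquad B=\pi^*K,$$
where $\pi:\tilde W\to W$ is the projection. Identify each function $t:S\to N$ with its graph, and put $W_t=t\cup(W\setminus S)$ and $T_t=t\cup\{b\}$. For a complex $L$ on $\tilde W$, let $L_t$ be the complex $L|W_t$, transported to $W$ by $\pi$. Thus $B_t=K$ for all $t$. Let $\mathcal L$ be the set of complexes $L$ on $\tilde W$ with $L|U=B|U$.

*Claim. If $L\in\mathcal L$, $L_t\approx K$ and $1\le i\le r$, then there is $L'\in\mathcal L$ with $L'_t\approx K_i+T$ and $L'_u\approx L_u$ for all $u\ne t$.*

By (E2) there is $M\approx L$ with $M_t=K_i$. The set $T_t$ is contained neither in $U$ nor in any $W_u$ with $u\neq t$. So $M+T_t$ agrees with $M$ on all these sets. In particular $(M+T_t)|U\approx B|U$, and (E2) yields $L'\approx M+T_t$ with $L'|U=B|U$. By (E1), this $L'$ is as claimed.

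Starting from $B$ and treating one $t$ after another, we can prescribe for each $t$ which of the $r+1$ classes contains $L_t$. Hence
$$|\mathcal L|\ge(r+1)^{N^{m-1}}.$$

On the other hand, $L\in\mathcal L$ is determined by the link of $b$, which is a set of faces of $B$ with at most $m-1$ elements. A face $Y$ of $K$ has $N^{|Y\cap S|}$ preimages in $B$. If $|Y|\le m-1$ and $Y\ne S$, then $|Y\cap S|\le m-2$. Put $\varepsilon=1$ if $S\in K$, and $\varepsilon=0$ otherwise. Then
$$\log_2|\mathcal L|\le\varepsilon N^{m-1}+2^{|W|}N^{m-2}.$$
Letting $N$ tend to infinity, we get $r+1\le2^\varepsilon$. ∎

**Lemma 3.3.** *Let $K\approx L$. Then*

1. *$K^{[m-1]}=L^{[m-1]}$;*
2. *$K+v\approx L+v$ for every $v\subseteq P(K)$.*

*Proof.* (1) Let $Y\in K$ with $|Y|<m$. Rename the vertices of $K_0$ so that $Y\subseteq T_0$. Then $K_0|Y=K|Y\approx L|Y$. By (E2) there is $L_0\approx K_0$ with $L_0|Y=L|Y$. Since $L_0\not\approx K_0+T_0$, Lemma 3.2 shows that every proper subset of $T_0$ is a face of $L_0$. So $Y\in L$. The other inclusion follows by symmetry.

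(2) It suffices to treat $v=\{T\}$. Take a copy of $K_0$ in which $T_0=T$ and whose other vertices are not vertices of $K$. After replacing $K_0$ by $K_0+T$ if necessary, we have $K_0|T=K|T$. By (E1), $K\cup K_0$ is sensitive at $T$, and so is every extension of it. By (E2), $L$ has an extension equivalent to $K\cup K_0$.

Repeat this step for the two extensions, with their roles exchanged. We obtain $K'\approx L'$ which restrict to $K$ and $L$ and are both sensitive at $T$. If $K'+T\not\approx L'+T$, then $K'$, $K'+T$ and $L'+T$ are pairwise inequivalent, contrary to Lemma 3.2. So $K'+T\approx L'+T$, and (E1) finishes the proof. ∎

Put
$$V(K):=\{v\subseteq P(K):K\approx K+v\}.$$
By Lemma 3.3, this is a subspace of the $\mathbb F_2$-vector space of subsets of $P(K)$, and it depends only on $K^{[m-1]}$. By (E1), (E2) and Lemma 3.3(1),
$$V(K|U)=\{v\cap[U]^m:v\in V(K)\},\tag{3.1}$$
where $[U]^m$ is the set of $m$-element subsets of $U$. Write $z\perp V$ if $|z\cap v|$ is even for all $v\in V$. Then (3.1) gives
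$$z\perp V(K)\iff z\perp V(K|U)\qquad\text{for }z\subseteq P(K|U).\tag{3.2}$$

Let $V_W$ denote $V(K)$ for the complex $K$ of all subsets of $W$ with fewer than $m$ elements. We show that these spaces determine all the others. The doubling of vertices in the proof resembles the use of "cogs" in [9].

**Lemma 3.4.** *For every complex $K$ on $W$ we have $V(K)=\{v\cap P(K):v\in V_W\}$.*

*Proof.* By duality it suffices to show, for $z\subseteq P(K)$, that $z\perp V(K)$ if and only if $z\perp V_W$. Add the missing sets of size less than $m$ to $K^{[m-1]}$ one by one, in order of size. It is then enough to prove
$$z\perp V(B)\iff z\perp V(B')$$
when $B$ and $B'=B\cup\{F\}$ are $(m-1)$-complexes on $W$, $F\notin B$, and $z\subseteq P(B)$. Note that no member of $z$ contains $F$.

Let $\tilde W=(F\times2)\cup(W\setminus F)$, with projection $\pi$. For $t:F\to2$, put $W_t=t\cup(W\setminus F)$, and let $z_t$ be the copy of $z$ on $W_t$. A lift of a set $Y\in z$ belongs to $z_t$ for exactly $2^{|F\setminus Y|}$ functions $t$. This number is even, so
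$$\sum_t z_t=0.\tag{3.3}$$

Fix one function $t_0$, and let $\tilde B=\pi^*B\cup\{t_0\}$. Then $\tilde B|W_t$ is a copy of $B'$ for $t=t_0$, and a copy of $B$ otherwise. If $z\perp V(B)$, then by (3.2) we have $z_t\perp V(\tilde B)$ for all $t\ne t_0$. By (3.3) the same holds for $t_0$. So $z\perp V(B')$, again by (3.2).

For the converse, use $\tilde B=\pi^*B\cup\{t:t\ne t_0\}$. ∎

For a set $C$ of vertices, let $e_C$ be the family of all $m$-element sets of vertices containing $C$. The following lemma is essentially a dual form, over $\mathbb F_2$, of Gray's description of the submodules of the permutation module on $m$-element sets [5]. We include a proof.

**Lemma 3.5.** *There is $J\subseteq\{0,\dots,m-1\}$ such that, for every finite $W$, the space $V_W$ is spanned by the $e_C$ with $C\subseteq W$ and $|C|\in J$.*

*Proof.* For countably infinite $\Omega$, let $V_\Omega$ be the space of all $v\subseteq[\Omega]^m$ with $v\cap[U]^m\in V_U$ for every finite $U\subseteq\Omega$. Whether $e_C\in V_\Omega$ depends only on $|C|$. Let $J$ be the set of sizes $|C|\le m$ for which this holds. Then $e_C\in V_W$ whenever $C\subseteq W$ and $|C|\in J$. Also $m\notin J$, since otherwise Lemma 3.4 would give $\{T_0\}\in V(K_0)$.

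Let $v_0\in V_W$. Using (3.1) repeatedly, extend $v_0$ to some $v\in V_{W\cup I}$, where $I$ is countably infinite and disjoint from $W$. By Ramsey's theorem we may shrink $I$ so that membership of $Y$ in $v$ depends only on $Y\cap W$.

By recursion on size, choose a family $\mathcal C$ of subsets of $W$, each of size at most $m$, such that $Y\in v$ if and only if $Y\cap W$ contains an odd number of members of $\mathcal C$. This means that $v=\sum_{C\in\mathcal C}e_C$.

For $C\in\mathcal C$, restriction to $C\cup I$ gives
$$e_C+\sum_{D\in\mathcal C,\ D\subsetneq C}e_D\in V_{C\cup I}.$$
By induction on $|C|$, it follows that $|C|\in J$ for all $C\in\mathcal C$. Restricting $v$ to $W$ now expresses $v_0$ in the required form. ∎

*Proof of Theorem 3.1.* Suppose first that $Q$ is contained in some $R_m$, and take $m$ least. Then $m\geq 2$. Lemma 3.3(1) shows that $\sim_Q$ refines $\sim_{R_{m-1}}$, so $R_{m-1}\subseteq Q$. By Lemmas 3.3–3.5, we have $K\approx L$ if and only if $L=K*_m\mathcal C$ for a family $\mathcal C$ with sizes in $J$. This is the asserted description of $\sim_Q$.

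If $Q$ is contained in no $R_m$, then it contains a relation $\sigma\in R_m\setminus R_{m-1}$ for arbitrarily large $m$. By the first case, the algebra generated by $\sigma$ contains $R_{m-1}$. Hence $Q=R$, which was excluded. ∎

## 4. A construction with prescribed automorphisms

Theorem 3.1 reduces our problem to three requirements on a complex.

**Lemma 4.1.** *Let $K$ be a complex on $A$ such that*

1. *$K$ is ample;*
2. *every finite $(m,\mathcal C)$-map of $K$ extends to an $(m,\mathcal C)$-map that is a permutation of $A$;*
3. *$\operatorname{Aut}K$ is not transitive on $A$.*

*Then every $K^{[m]}$ is homogeneous, and every proper subalgebra of $R=R(K)$ is Galois closed. The algebra $R$ is closed under intersections and invariant operations, but it is not Galois closed.*

*Proof.* Homogeneity is the case $\mathcal C=\emptyset$ of (2), and is trivial for $m=1$. Clearly $R_1$ is Galois closed.

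Let $Q$ be any other proper subalgebra, with $m$ and $J$ as in Theorem 3.1. Let $\bar a\sim_Q\bar b$. We may assume that both tuples are injective. Then $\bar a\mapsto\bar b$ is an $(m,\mathcal C)$-map, where the members of $\mathcal C$ have sizes in $J$. Extend it to a permutation $f$ as in (2).

By (2.1), the restriction of $f$ to any finite set is an $(m,\mathcal C')$-map for some $\mathcal C'\subseteq\mathcal C$. So $\bar c\sim_Qf(\bar c)$ for all tuples $\bar c$, and therefore $f\in\operatorname{Aut}Q$. By Lemma 2.1(2), $Q$ is Galois closed.

Any finitely many relations of $R$ lie in some $R_m$, which is Galois closed. By Lemma 2.1, $R$ is therefore closed under invariant operations, as well as under intersections. Finally, the only unary relations in $R$ are $\emptyset$ and $A$. By (3), an orbit of $\operatorname{Aut}K$ belongs to $\operatorname{sInv}\operatorname{Aut}R$ but not to $R$. ∎

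Call a set of vertices a *simplex* if all its finite subsets are faces.

**Informal Discussion 4.2.** Each instance of (1) or (2) can be met by adding faces of bounded size. We will arrange that such additions, however many we make, never create an uncountable simplex. This leaves the uncountable simplices free to carry information. To every tuple we attach a well-ordered family of them, whose order type names the $G$-orbit of the tuple. An automorphism of the whole complex must respect these names. No single skeleton records which sets are simplices.

We fix the following data.

* An uncountable cardinal $\kappa$, and an infinite regular cardinal $\lambda$ with $\kappa^{<\lambda}=\kappa$. Then $\lambda\le\kappa$. The choice $\lambda=\omega$ is always possible, and it suffices for the main theorem.
* A closed subgroup $G$ of $\operatorname{Sym}(X)$, where $|X|\le\kappa$.
* Pairwise disjoint sets $\Xi_\alpha\subseteq\kappa\setminus\{0\}$ of size $\kappa$, for $\alpha<\lambda$.

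**Definition 4.3.** Let $\delta=\omega_1\cdot\xi$, where $0<\xi<\kappa$. A *comb of length* $\delta$ has distinct vertices $y_i,c_i$ for $i<\delta$. Its *blocks* are the sets
$$D_i=\{y_i\}\cup\{c_j:i\le j<\delta\}\qquad(i<\delta),$$
and its faces are the finite subsets of the blocks.

A comb has at most $\kappa$ vertices. Every nonempty final segment of $\delta$ is uncountable, so any two blocks have uncountable intersection.

We construct complexes $K_\alpha$ on sets $A_\alpha$ of size $\kappa$, for $\alpha<\lambda$. Each is induced in the later ones, and $G$ acts on each by automorphisms, extending the earlier actions. Let $A_0=X\cup X'$, where $X'$ has size $\kappa$, is disjoint from $X$, and is fixed pointwise by $G$. The only faces of $K_0$ are $\emptyset$ and the singletons.

A *task of stage $\beta$* is a tuple $\tau=(\beta,m,\mathcal C,p)$, where $p$ is a finite $(m,\mathcal C)$-map of $K_\beta$. The group acts on tasks by $g\tau=(\beta,m,g[\mathcal C],gpg^{-1})$. For each task we also construct an increasing sequence of $(m,\mathcal C)$-maps $p^\tau_\alpha$ of $K_\alpha$, for $\beta\le\alpha<\lambda$, with
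$$p^\tau_\beta=p,\qquad p^{g\tau}_\alpha=g\,p^\tau_\alpha\,g^{-1}.\tag{4.1}$$
At limit stages we take unions.

At a successor stage, $K_{\alpha+1}$ will be the union of $K_\alpha$ and a family of complexes called *pieces*. A vertex of a piece is *old* if it lies in $A_\alpha$, and *new* otherwise. New vertices are formal symbols, and different pieces have no new vertex in common. Every face of a piece that consists of old vertices will already belong to $K_\alpha$. Consequently $K_{\alpha+1}|A_\alpha=K_\alpha$, and

$(*)$ a face of $K_{\alpha+1}$ that contains a new vertex of a piece is a face of that piece.

There are three kinds of pieces.

*Cones.* Let $L\subseteq K_\alpha$ be a complex on fewer than $\lambda$ vertices, whose faces have bounded size. Take a new vertex $x=\langle\alpha,L\rangle$. The piece is $L\cup\{Y\cup\{x\}:Y\in L\}$. Thus $x$ has link $L$ in $A_\alpha$.

*Copies.* Let $\tau=(\beta,m,\mathcal C,p)$ be a task with $\beta\le\alpha$, and put $q=p^\tau_\alpha$.

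If $\alpha$ is even, extend $q$ to an injection $q'$ defined on all of $A_\alpha$, by sending each $a\notin\operatorname{dom}q$ to a new vertex $\langle\alpha,\tau,a\rangle$. The piece is $L=q'[K_\alpha*_m\mathcal C]$. Its old vertices form the set $\operatorname{im}q$, and
$$L|\operatorname{im}q=K_\alpha^{[m]}|\operatorname{im}q,$$
because $q$ is an $(m,\mathcal C)$-map. Together with $(*)$ this gives $K_{\alpha+1}^{[m]}|\operatorname{im}q'=L$. So $p^\tau_{\alpha+1}:=q'$ is an $(m,\mathcal C)$-map of $K_{\alpha+1}$ with domain $A_\alpha$.

If $\alpha$ is odd, apply the same procedure to the $(m,p[\mathcal C])$-map $q^{-1}$, and let $p^\tau_{\alpha+1}$ be the inverse of the resulting map. Its image is $A_\alpha$.

*Combs.* The group $G$ has exactly $\kappa$ orbits on the nonempty injective tuples from $A_\alpha$, since it fixes $X'$ pointwise. Choose a bijection $\xi_\alpha$ from the set of these orbits onto $\Xi_\alpha$. For each such tuple $\bar a=(a_1,\dots,a_n)$, add a comb of length $\omega_1\cdot\xi_\alpha(G\bar a)$ in which
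$$y_1=a_1,\ \dots,\ y_n=a_n.$$
Its other vertices are new and are named $\langle\alpha,\bar a,\mathsf y,i\rangle$ and $\langle\alpha,\bar a,\mathsf c,i\rangle$. A face of this piece has at most one old vertex.

There are $\kappa$ pieces, each with at most $\kappa$ vertices, so $|A_{\alpha+1}|=\kappa$. Let $g\in G$ act on a new vertex by acting on the entries $L,\tau,a,\bar a$ of its name. By (4.1) and the choice of the comb lengths, $g$ maps pieces onto pieces. So $G$ acts by automorphisms of $K_{\alpha+1}$, and (4.1) is preserved.

This completes the recursion. Put $K=\bigcup_{\alpha<\lambda}K_\alpha$ and $A=\bigcup_{\alpha<\lambda}A_\alpha$. Then $|A|=\kappa$.

**Lemma 4.4.** *The complex $K$ satisfies (1) and (2) of Lemma 4.1. Every $K^{[m]}$ is $\lambda$-saturated.*

*Proof.* Every set $U\subseteq A$ of size less than $\lambda$ is contained in some $A_\alpha$. So the cones show that $K$ is ample.

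Let $m\geq 2$. By quantifier elimination, a complete 1-type of $K^{[m]}$ over $U$ that is not realized in $U$ is determined by a link. This link is a complex $L\subseteq K^{[m-1]}$ on a subset of $U$. The vertex $\langle\alpha,L\rangle$ realizes the type. The case $m=1$ is trivial.

A finite $(m,\mathcal C)$-map occurs in some task $\tau$. The union of the maps $p^\tau_\alpha$ is an $(m,\mathcal C)$-map that extends it, with domain and image $A$. ∎

**Lemma 4.5.** *The maximal uncountable simplices of $K$ are exactly the blocks of the combs. Two blocks belong to the same comb if and only if their intersection is infinite.*

*Proof.* The *rank* of a vertex $x$ is the least $\alpha$ with $x\in A_\alpha$. It is zero or a successor. Let $U$ be an uncountable simplex. If $x\in U$ has rank $\alpha+1$, then $(*)$ shows that $U\cap A_{\alpha+1}$ is a simplex of the piece in which $x$ is new.

Well-order $U$ so that ranks never decrease, and let $x$ be the element in position $\omega$. Its rank is not zero, since $K_0$ has no two-element faces. Let the rank be $\alpha+1$. Then $U'=U\cap A_{\alpha+1}$ is an infinite simplex of the piece of $x$. Cones and copies have faces of bounded size, so this piece is a comb.

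Suppose that some $x'\in U$ had larger rank. Then $U'$ would be an infinite simplex of the piece of $x'$, consisting of old vertices. That piece would also be a comb, but a comb has only finitely many old vertices. Hence $U=U'$.

A simplex of a comb contains at most one $y_i$. It lies in $D_i$ if it contains $y_i$, and in $D_0$ if it contains no $y_i$. So every uncountable simplex lies in a block.

Blocks of the same comb are incomparable and have uncountable intersection. Different combs share only finitely many vertices, since a common vertex is old for at least one of them. Both assertions follow. ∎

**Lemma 4.6.** *An isomorphism $f$ between two complexes obtained by this construction maps each comb onto a comb of the same length. For $i>0$, it maps the vertex $y_i$ of the first comb to the vertex $y_i$ of the second.*

*Proof.* By Lemma 4.5, $f$ maps the blocks of a comb onto the blocks of a comb. Call a vertex of a comb *private* if it lies in only one of its blocks. The block $D_0$ has two private vertices, $y_0$ and $c_0$. For $i>0$, the only private vertex of $D_i$ is $y_i$. So $f$ maps $D_0$ to the corresponding block.

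For $i,j>0$ we have $i\le j$ if and only if $D_i\cap D_0\supseteq D_j\cap D_0$. Thus $f$ induces an order isomorphism between the two lengths. An order isomorphism between ordinals is the identity. ∎

**Lemma 4.7.** *Restriction to $X$ is a group isomorphism from $\operatorname{Aut}K$ onto $G$. If $\lambda=\omega$, it is also a homeomorphism.*

*Proof.* We know that $G$ acts on $K$, extending its action on $X$. Let $f\in\operatorname{Aut}K$, and let $\bar a$ be a nonempty injective tuple from some $A_\alpha$. The length of a comb determines both its stage and the orbit of the tuple to which it is attached. Apply Lemma 4.6 to the comb attached to $\bar a$ in the step from $K_\alpha$ to $K_{\alpha+1}$. It gives $f(\bar a)\in G\bar a$. Hence

$(**)$ every automorphism of $K$ agrees on each finite set with some element of $G$.

It follows that $f$ fixes $X'$ pointwise and that $f[X]=X$. Since $G$ is closed, $f|X\in G$. It remains to show that an automorphism $f$ which fixes $A_0$ pointwise is the identity.

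Suppose inductively that $f$ fixes $A_\alpha$ pointwise, and let $x\in A_{\alpha+1}\setminus A_\alpha$.

If $x$ is new in a copy or a comb, its name involves only a finite set $F\subseteq A_\alpha$. By $(**)$, some $g\in G$ agrees with $f$ on $F\cup\{x\}$. This $g$ fixes $F$ pointwise, so $f(x)=g(x)=x$.

If $x=\langle\alpha,L\rangle$ is the new vertex of a cone, then $f(x)=\langle\alpha,g[L]\rangle$ for some $g\in G$. Since $f$ fixes $A_\alpha$ pointwise, $x$ and $f(x)$ have the same link in $A_\alpha$. So $g[L]=L$ and $f(x)=x$.

Restriction is clearly continuous. If $\lambda=\omega$, then every name involves only finitely many earlier vertices. By induction on rank, each vertex is then fixed by the pointwise stabilizer in $G$ of some finite subset of $X$. So the inverse map is continuous too. ∎

We can now prove the main result.

**Theorem 4.8.** *Let $A$ be an uncountable set, and let $G$ be a closed subgroup of $\operatorname{Sym}(X)$, where $|X|\le|A|$. There are $2^{|A|}$ ample complexes $K$ on $A$ whose countable Krasner algebras $R=R(K)$ are pairwise non-conjugate and have the following properties.*

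1. *The theory of $K$ is $\omega$-categorical, and each reduct $(A;\varrho_1,\dots,\varrho_m)$ is homogeneous.*
2. *$R$ is closed under arbitrary intersections and under all invariant operations.*
3. *$R$ is not Galois closed.*
4. *Every proper Krasner subalgebra of $R$ is Galois closed.*
5. *$\operatorname{Aut}R$ and $G$ are isomorphic as topological groups.*

*Proof.* Carry out the construction with $\kappa=|A|$ and $\lambda=\omega$, and transport the result to the given set. Lemma 4.7 gives (5). It also shows that $\operatorname{Aut}K$ fixes $X'$ pointwise, so this group is not transitive. Lemmas 4.4 and 4.1 now give (1)–(4).

Keep the sets $\Xi_\alpha$ with $\alpha>0$ fixed, and replace $\Xi_0$ by any of its $2^\kappa$ subsets of size $\kappa$. Different choices give different sets of comb lengths. By Lemma 4.6, the resulting complexes are pairwise non-isomorphic.

Finally, $K$ can be recovered from $R$. Let $\bar a$ be an injective $n$-tuple with $n\ge2$. By quantifier elimination and ampleness, $\bar a$ enumerates a member of $P_n(K)$ if and only if there is an injective $\bar b\not\sim_R\bar a$ that becomes $\sim_R$-equivalent to $\bar a$ when any one coordinate is deleted from both. By ampleness again, the faces of $K$ are exactly the proper subsets of the members of $\bigcup_{n\geq 2} P_n(K)$. So a permutation that conjugates two of our algebras is an isomorphism between their complexes. ∎

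## 5. A rigid model with saturated reducts

For larger $\lambda$, the same construction gives more than Galois closed subalgebras.

**Theorem 5.1.** *Let $A$ and $G$ be as in Theorem 4.8, put $\kappa=|A|$, and let $\lambda$ be an infinite regular cardinal with $\kappa^{<\lambda}=\kappa$. Then Theorem 4.8 remains true with (5) replaced by the following two properties:*

* *$\operatorname{Aut}R\cong G$ as abstract groups;*
* *the structure $(A;Q)$ is $\lambda$-saturated for every proper subalgebra $Q$ of $R$.*

*In particular, if $\kappa^{<\kappa}=\kappa>\omega$, there is a rigid structure of size $\kappa$ all of whose proper first order reducts are saturated.*

*Proof.* Repeat the proof of Theorem 4.8 with the given $\lambda$. By Theorem 3.1, each proper subalgebra is contained in some $R_m$. By Lemma 4.4, $K^{[m]}$ is $\lambda$-saturated, and this property passes to reducts.

For the last assertion, note that $\kappa^{<\kappa}=\kappa$ implies that $\kappa$ is regular. Take $\lambda=\kappa$ and let $G$ be trivial. ∎

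Under the continuum hypothesis, the last assertion applies to $\omega_1$. Saturated models of a complete theory are isomorphic when they have the same size. So each proper reduct of this rigid complex is isomorphic to the corresponding reduct of the saturated complex of size $\kappa$, whose own algebra is Galois closed.

**Remark 5.2.** Theorem 4.8 is sharp in each of its parameters.

* On a finite or countable set, every Krasner algebra closed under intersections is Galois closed [1, Theorem 2.10]. So $A$ must be uncountable.
* Every group $\operatorname{Aut}R$ is a closed subgroup of $\operatorname{Sym}(A)$. So no further groups can occur.
* There are only $2^{|A|}$ countable sets of relations on $A$.
* In (4), the only subalgebra left out is $R$ itself.

**Remark 5.3.** The theory used in [1] cannot give a minimal example. It has one random relation $\varrho_n$ in each arity, and it is complete. Take any model, with algebra $R$, and let $Q$ be generated by $\varrho_2,\varrho_3,\dots$ together with the relation $\varrho_1(x)\leftrightarrow\varrho_1(y)$.

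The axioms are unchanged when $\varrho_1$ is replaced by its complement. So a definition of $\varrho_1$ from the generators of $Q$ would also define its complement. Hence $Q\neq R$.

Suppose that $Q$ is Galois closed, and let $\bar a\sim_R\bar b$. Some $g\in\operatorname{Aut}Q$ maps $\bar a$ to $\bar b$. It either preserves $\varrho_1$ or exchanges it with its complement. The second case is impossible, since $\varrho_1(a_1)\leftrightarrow\varrho_1(b_1)$. So $g\in\operatorname{Aut}R$, and $R$ is Galois closed by Lemma 2.1(2). Thus every counterexample with that theory has a proper subalgebra which is not Galois closed.
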